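\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\co}{co}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Congruences for transversals of Latin squares and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Best and Wanless showed that a Latin square of order $2\bmod4$ has a multiple of $4$ transversals. We extend this to every dimension and show that the extension is best possible. The number of transversals in a $d$-dimensional Latin hypercube of even order $n$ is divisible by $2^{d-1}$. It is divisible by $2^d$ if $n\equiv2\bmod4$ and $d$ is even, or if $n\equiv0\bmod4$ and $d\equiv0,3\bmod4$. There are no other restrictions: for every modulus, every residue compatible with these statements occurs at all sufficiently large orders, odd or even. This is new even for Latin squares.

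We also prove all three conjectures made by Best and Wanless, which concern transversals of a given parity, squares with a row and column deleted, and diagonals with nearly all symbols distinct.

\bigskip\noindent
Keywords: Latin square, Latin hypercube, transversal, parity, permanent, hyperdeterminant

\noindent
AMS Classifications 05B15, 15A15
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$. A \emph{Latin hypercube} of dimension $d$ and order $n$ is a set $H\subseteq[n]^{d+1}$ of \emph{entries} such that any values for any $d$ of the coordinates occur in exactly one entry. We number the coordinates $0,\dots,d$. When $d=2$ we have a \emph{Latin square}, and the coordinates are the row, column and symbol. A \emph{partial transversal} of length $k$ is a set of $k$ entries, any two of which differ in every coordinate. It is a \emph{transversal} if $k=n$. We write $E(H)$ for the number of transversals of $H$. See \cite{Wan11} for a survey.

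Balasubramanian \cite{Bal90} proved that $E(L)$ is even for every Latin square $L$ of even order. Akbari and Alipour \cite{AA04} applied his method to diagonals with repeated symbols, and Taranenko \cite{Tar16} observed that his theorem also holds for hypercubes. Best and Wanless \cite{BW20} then showed that $4\mid E(L)$ when $n\equiv2\bmod4$. Their computations suggested that Latin squares obey no further congruence of this kind. They also posed three conjectures modulo $4$, and raised the corresponding questions for hypercubes. We know of no later progress on these problems.

In \S\ref{s:signed}--\S\ref{s:diags} we prove the three conjectures. We then turn to arbitrary dimension $d\ge2$. Define
\[
\kappa=\kappa(n,d)=\begin{cases}
0&\text{if $n$ is odd,}\\
d&\text{if $n\equiv2\bmod4$ and $d$ is even,}\\
d&\text{if $n\equiv0\bmod4$ and $d\equiv0,3\bmod4$,}\\
d-1&\text{otherwise.}
\end{cases}
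\]
In \S\ref{s:cubes} we show that $2^\kappa$ always divides $E(H)$. For $d=2$ this recovers the theorems of Balasubramanian and of Best and Wanless. In \S\ref{s:gcd} we show that $2^\kappa$ is the greatest common divisor of the numbers $E(H)$ when $n$ is large. Our main result is Theorem~\ref{t:main} in \S\ref{s:residues}: for every $m$ and all large $n$, the residues of $E(H)$ modulo $m$ are precisely the multiples of $2^\kappa$.

Two devices recur in the proofs of the congruences. One is Balasubramanian's pairing of complementary sets in an inclusion-exclusion formula. The other, from \cite{BW20}, is to recover an unsigned count from several signed counts.

For a polynomial $f(x_1,\dots,x_n)$ and $S\subseteq[n]$, let $f(S)$ be the value of $f$ at the indicator vector of $S$, and put $\overline S=[n]\setminus S$. Let $\co_Sf$ be the coefficient of $\prod_{k\in S}x_k$ in $f$, and let $\co f=\co_{[n]}f$. Inclusion-exclusion gives
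\begin{equation}\label{e:ie}
\co_Sf=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f(T)\qquad\text{whenever }\deg f\le|S|.
\end{equation}
We often use the fact that an integer matrix with even row sums has an even determinant. Our constructions rely on the following two results.

\begin{theorem}[Bartlett \cite{Bar13}]\label{t:bartlett}
A partial Latin square of order $n$ in which each row, column and symbol occurs in at most $9.8\cdot10^{-5}n$ entries can be completed to a Latin square.
\end{theorem}

\begin{theorem}[Sauer and Spencer \cite{SS78}]\label{t:pack}
Two graphs on $c$ vertices, with maximum degrees satisfying $2\Delta_1\Delta_2<c$, have edge-disjoint copies in $K_c$.
\end{theorem}

\section{Signed transversals of Latin squares}\label{s:signed}

Until the end of \S\ref{s:diags}, $L$ is a Latin square of order $n\ge2$. Let $A$ be the matrix obtained from $L$ by replacing each symbol $k$ with $x_k$. Let $C_{ij}$ be its cofactors and put $\sigma=x_1+\dots+x_n$. All rows and columns of $A$ sum to $\sigma$, so
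\begin{equation}\label{e:Q}
\det A=\sigma Q,\qquad\text{where}\quad Q=\sum_jC_{ij}=\sum_iC_{ij}.
\end{equation}
Here the index not summed over is arbitrary, and $Q$ is the determinant of $A$ with one row replaced by ones. Thus $Q$ is homogeneous of degree $n-1$, and is unchanged if the same constant is added to every variable. It follows that, for even $n$,
\begin{equation}\label{e:Qprops}
Q(\overline S)=-Q(S),\qquad\text{and $Q(S)$ is even if $|S|$ is even.}
\end{equation}
The first relation is essentially an identity of Newman \cite{New78}.

A transversal defines three permutations, taking columns to symbols, symbols to rows, and rows to columns. The product of their signs is $1$, so the sum of their signs is $-1\bmod4$. As in \cite{BW20}, the three signs divide transversals into four \emph{types}, and $E^\pm(L)=\co\det A$ is the sum over transversals of the third sign.

Let $t_{ijk}$ count the partial transversals of length $n-1$ that miss row $i$, column $j$ and symbol $k$. Then $t_{ij}=\sum_kt_{ijk}$ counts the transversals of $L$ with row $i$ and column $j$ deleted. Adjoining the triple $(i,j,k)$ to such a partial transversal again gives three permutations. Let $\alpha_{ijk},\beta_{ijk},\gamma_{ijk}$ be the sums of their signs, in the order above. Each has the parity of $t_{ijk}$, and
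\begin{equation}\label{e:three}
t_{ijk}\equiv-\alpha_{ijk}-\beta_{ijk}-\gamma_{ijk}\bmod4.
\end{equation}
Now $\gamma_{ijk}=\co_{[n]\setminus\{k\}}C_{ij}$. Applying \eqref{e:Q} to $L$, and to the squares obtained by cycling its coordinates, we obtain integers $\alpha_i,\beta_j,\gamma_k$ with
\begin{equation}\label{e:margins}
\alpha_i=\sum_j\alpha_{ijk}=\sum_k\alpha_{ijk},\qquad
\beta_j=\sum_i\beta_{ijk}=\sum_k\beta_{ijk},\qquad
\gamma_k=\sum_i\gamma_{ijk}=\sum_j\gamma_{ijk}.
\end{equation}
In particular $\gamma_k=\co_{[n]\setminus\{k\}}Q$ and $E^\pm(L)=\sum_k\gamma_k$.

\begin{lemma}\label{l:tau}
The numbers $\alpha_i$, $\beta_j$, $\gamma_k$ and $t_{ij}$ all have the same parity $\tau$.
\end{lemma}

\begin{proof}
Modulo $2$, \eqref{e:margins} gives $\alpha_i\equiv t_{ij}\equiv\beta_j$ and $\alpha_i\equiv\sum_{j}t_{ijk}\equiv\gamma_k$.
\end{proof}

That the $t_{ij}$ agree modulo $2$ was shown in \cite{BW20}. The new point is that $\tau$ is unaffected by permuting the three coordinates. This yields the first conjecture of \cite{BW20}.

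\begin{theorem}\label{t:even}
If $n$ is even then $E(L)\equiv E^\pm(L)\equiv(n-2)\tau\bmod4$, and the numbers of transversals of the four types all have the same parity.
\end{theorem}

\begin{proof}
By \eqref{e:ie} and \eqref{e:Qprops},
\[
E^\pm(L)=\sum_{S\subseteq[n]}(-1)^{|S|}|S|\,Q(S)=\sum_{S\subseteq[n-1]}(-1)^{|S|}(2|S|-n)\,Q(S).
\]
Each term in the last sum is $(n-2)Q(S)\bmod4$, both being $0\bmod4$ when $|S|$ is even. Also $\sum_{S\subseteq[n-1]}Q(S)\equiv\gamma_n\equiv\tau\bmod2$. Hence $E^\pm(L)\equiv(n-2)\tau\bmod4$. By Lemma~\ref{l:tau}, the other two signed counts $\sum\alpha_i$ and $\sum\beta_j$ satisfy the same congruence. So $E(L)\equiv-3(n-2)\tau\equiv(n-2)\tau\bmod4$.

Subtracting the signed counts from $E(L)$ shows that any two of the three types with a negative sign have an even total. As $E(L)$ is even, all four types agree in parity.
\end{proof}

\section{Deleting a row and a column}\label{s:depleted}

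Summing \eqref{e:three} over $k$ gives
\begin{equation}\label{e:tij}
t_{ij}\equiv-\alpha_i-\beta_j-\co(\sigma C_{ij})\bmod4.
\end{equation}
We use this to prove the second conjecture of \cite{BW20}.

\begin{theorem}
In every Latin square, $t_{ac}+t_{bc}+t_{ad}+t_{bd}\equiv0\bmod4$ for all $a,b,c,d$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:tau} it is equivalent to show that $t_{ac}-t_{bc}-t_{ad}+t_{bd}\equiv0\bmod4$. This is trivial if $a=b$ or $c=d$, so we may take $a=c=1$ and $b=d=2$. Form $B$ from $A$ by replacing the first two rows with their sum, and then the first two columns with their sum. Then $\det B=C_{11}-C_{12}-C_{21}+C_{22}$, so by \eqref{e:tij} we need $\co(\sigma\det B)\equiv0\bmod4$.

Let $w=(2,1,\dots,1)$. The row sums and the column sums of $B$ both form the vector $\sigma w$. So $\det B=\sigma D$, where $D$ is the determinant of $B$ with its last row replaced by $w$. Adding a constant to all variables adds a multiple of $w$ to each row of $B$, and so does not change $D$. As $D$ is homogeneous of degree $n-2$, we have $D(\overline S)=(-1)^nD(S)$. By \eqref{e:ie},
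\[
\co(\sigma^2D)\equiv\pm X\bmod4,\qquad\text{where }X=\sum_{|S|\text{ odd}}D(S).
\]
If $n$ is odd, complementation gives $2X=\sum_S(-1)^{n-|S|}D(S)=\co D=0$. If $n$ is even, then $D(S)$ is even whenever $|S|$ is even, because its matrix has even row sums. Hence
\[
X=2\sum_{S\subseteq[n-1],\ |S|\text{ odd}}D(S)\equiv2\sum_{S\subseteq[n-1]}D(S)\equiv2\co_{[n-1]}D=0\bmod4.\qedhere
\]
\end{proof}

\section{Diagonals with few repeated symbols}\label{s:diags}

A \emph{diagonal} of $L$ is a set of entries meeting each row and column once. Let $E_i$ count the diagonals with exactly $i$ symbols, so $E_n=E(L)$. Let $N_i$ count the diagonals with $n-1$ symbols whose repeated symbol occurs in row $i$. Then $N_i=\sum_jt_{ij}-E_n$. Put $R_s=\sum_{|S|=s}\per A(S)$. Note that $R_s$ is even for even $s$, since $\per\equiv\det\bmod2$. Akbari and Alipour \cite{AA04} showed that
\begin{equation}\label{e:Ei}
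E_i=\sum_{s=1}^{i}(-1)^{i-s}\binom{n-s}{n-i}R_s.
\end{equation}

\begin{lemma}\label{l:per}
Let $B$ be an integer matrix of even order whose rows and columns all have the same even sum $k$. Then $\per B\equiv2C\bmod4$, where $C$ is any cofactor of $B$.
\end{lemma}

\begin{proof}
Ryser's formula \cite{Rys63} gives $\per B=\sum_T(-1)^{|T|}\prod_iy_i$, where $T$ runs over sets of columns and $y_i=\sum_{j\in T}b_{ij}$. Since $\sum y_i=k|T|$ is even, an even number of the $y_i$ are even. So a term vanishes modulo $4$ unless every $y_i$ is odd. In that case $\prod(k-y_i)\equiv\prod y_i\bmod4$, so $T$ and its complement together contribute $2\bmod4$. Thus $\per B$ is congruent modulo $4$ to the number of solutions of $Bv=\mathbf1$ over $\Z_2$.

Let $\nu\ge1$ be the nullity of $B$ over $\Z_2$. If $\nu\ge2$, the number of solutions is a multiple of $4$ and $C$ is even. If $\nu=1$, both kernels of $B$ are spanned by $\mathbf1$. Then there are two solutions, as $\mathbf1\cdot\mathbf1=0$. Also the adjugate is nonzero with rows and columns in the kernels, so $C$ is odd.
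\end{proof}

Together with Theorem~\ref{t:even}, the next result contains the third conjecture of \cite{BW20}.

\begin{theorem}
If $n$ is even then, modulo $4$ and for every row $i$,
\[
E_{n-1}\equiv N_i\equiv R_2+R_4+\dots+R_n\equiv2\tau,\qquad
2E_{n-2}\equiv E_n,\qquad R_1+R_3+\dots+R_{n-1}\equiv n\tau.
\]
\end{theorem}

\begin{proof}
Sum \eqref{e:tij} over $j$ and use Theorem~\ref{t:even} and its proof. This gives
\[
\sum_jt_{ij}\equiv-n\alpha_i-\sum_j\beta_j-E^\pm(L)\equiv n\tau\bmod4,
\]
so $N_i\equiv n\tau-(n-2)\tau=2\tau\bmod 4$. Next,
\[
\sum_{|S|\text{ even}}C_{11}(S)\equiv\sum_S(1+|S|)C_{11}(S)\equiv\co\big((1+\sigma)C_{11}\big)\equiv\tau\bmod2.
\]
So Lemma~\ref{l:per} gives $\sum_{s\text{ even}}R_s\equiv2\tau\bmod4$. As $E_n=\sum_s(-1)^sR_s$, it follows that $\sum_{s\text{ odd}}R_s\equiv n\tau\bmod4$.

For odd $s$ we have $\binom s2+\binom{n-s}2\equiv n/2-1\bmod2$. Hence \eqref{e:Ei} and \eqref{e:Qprops} give
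\[
E_{n-2}\equiv\sum_{|S|\text{ odd}}\binom{n-|S|}2Q(S)\equiv(n/2-1)\sum_{S\subseteq[n-1]}Q(S)\equiv(n/2-1)\tau\bmod2.
\]
Finally, $n-s\equiv1+2\binom{n-s}2\bmod4$ for odd $s$, so
\[
E_{n-1}\equiv\sum_{s\text{ odd}}(n-s)R_s\equiv n\tau+2E_{n-2}\equiv2\tau\bmod4.\qedhere
\]
\end{proof}

\section{Transversals of Latin hypercubes of even order}\label{s:cubes}

Let $H$ be a Latin hypercube of dimension $d\ge2$ and even order $n$. Listing the entries of a transversal gives a permutation $\pi_j$ of $[n]$ in each coordinate $j$. If $I\subseteq\{0,\dots,d\}$ has even size, then $\prod_{j\in I}\sgn\pi_j$ does not depend on the listing. Let $E^I$ be the sum of this sign over all transversals. For a single transversal, the sum of the signs over all even $I$ is
$\frac12\prod_j(1+\sgn\pi_j)+\frac12\prod_j(1-\sgn\pi_j)$, which is $0$ or $2^d$. Therefore
\begin{equation}\label{e:signs}
E(H)\equiv-\sum_{I\ne\emptyset,\ |I|\text{ even}}E^I\bmod2^d.
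\end{equation}

Fix a nonempty even $I$. Cayley's first hyperdeterminant of an array $A$ indexed by $[n]^I$ is
\[
\Det A=\frac1{n!}\sum_{(\pi_j)_{j\in I}}\ \prod_{j\in I}\sgn\pi_j\ \prod_{t=1}^nA\big((\pi_j(t))_{j\in I}\big).
\]
It is an integer polynomial, and is alternating and multilinear in the slices in each direction. Choose a direction $i\in I$. Subtract the last slice in direction $i$ from the other slices in that direction, and then discard the last slice in every direction. Call the result $A'$, and put $Q(A)=\Det A'$.

\begin{lemma}\label{l:Det}
Let $A$ be an integer array of even order $n$, all of whose axis-parallel lines sum to $k$. Then $\Det A=kn^{|I|-2}Q(A)$, and $Q(A)$ is even if $k$ is even. Subtracting $A$ from a constant array negates $Q(A)$.
\end{lemma}

\begin{proof}
After the subtraction in direction $i$, replace the last slice in each other direction by the sum of all slices in that direction. This preserves $\Det A$. A cell that is last in a direction other than $i$ now holds $0$, unless it is also last in direction $i$. So every nonzero term of the hyperdeterminant uses the cell that is last in all directions, which holds $kn^{|I|-2}$. This proves the first claim.

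Each line of $A'$ in direction $i$ has sum $k\bmod n$. So if $k$ is even, the slices in that direction sum to zero modulo $2$. For the last claim, note that $A'$ is negated and has odd order.
\end{proof}

Let $\tau(H)$ be the parity of the number of partial transversals of length $n-1$ that avoid the value $n$ in coordinates $0,\dots,d-1$. Let $A_H$ be the indicator array of $H$.

\begin{theorem}\label{t:cubes}
Let $H$ be a Latin hypercube of dimension $d\ge2$ and even order $n$. Then, modulo $2^d$,
\[
E(H)\equiv\begin{cases}
0&\text{if $n\equiv2\bmod4$ and $d$ is even,}\\
2^{d-1}Q(A_H)&\text{if $n\equiv2\bmod4$ and $d$ is odd,}\\
2^{d-1}\binom{d+1}2\tau(H)&\text{if $n\equiv0\bmod4$.}
\end{cases}
\]
In particular, $2^{\kappa(n,d)}$ divides $E(H)$.
\end{theorem}

\begin{proof}
Let $I$ be nonempty and even, with complement $J$. Given sets $S=(S_j)_{j\in J}$, let $A_S$ be the array on $[n]^I$ that counts entries of $H$ having the given coordinates in $I$ and having $j$th coordinate in $S_j$ for all $j\in J$. Its line sums are $k=\prod_j|S_j|$. By inclusion-exclusion, $E^I=\sum_S(-1)^{\sum|S_j|}\Det A_S$. Complementing one $S_j$ subtracts $A_S$ from a constant array. So Lemma~\ref{l:Det} gives
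\begin{equation}\label{e:EI}
E^I=n^{|I|-2}\sum_{S:\ S_j\subseteq[n-1]}(-1)^{\sum|S_j|}\,Q(A_S)\prod_{j\in J}(2|S_j|-n).
\end{equation}
This displays $|I|-2+|J|=d-1$ even factors.

Suppose that $n\equiv2\bmod4$ and $J\ne\emptyset$. If some $|S_j|$ is odd then $4$ divides $2|S_j|-n$. Otherwise $k$ is even, and hence so is $Q(A_S)$. Thus $2^d\mid E^I$. The case $J=\emptyset$ arises only for odd $d$, and then $E^I=n^{d-1}Q(A_H)$. Now \eqref{e:signs} gives the first two cases.

Suppose that $n\equiv0\bmod4$. Then $2^d\mid E^I$ if $|I|\ge4$, so let $I=\{i,i'\}$. Since $kQ(A_S)\equiv Q(A_S)\bmod 2$, equation \eqref{e:EI} gives $E^I/2^{d-1}\equiv\sum_SQ(A_S)\bmod2$, summed over $S_j\subseteq[n-1]$. As in \eqref{e:Q}, $Q(A_S)$ is the sum of the cofactors in the last row of $A_S$, and also the sum of those in the last column. Let $\tau_j$ count the partial transversals of length $n-1$ that avoid the value $n$ in every coordinate other than $j$. By inclusion-exclusion, the two cofactor expansions give
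\[
\tau_i\equiv\sum_SQ(A_S)\equiv\tau_{i'}\bmod2.
\]
This holds for every pair $\{i,i'\}$, so each of the $\binom{d+1}2$ pairs contributes $2^{d-1}\tau(H)$ to \eqref{e:signs}.
\end{proof}

\section{The greatest common divisor}\label{s:gcd}

We build hypercubes from squares in the usual way. Given Latin squares $L_1,\dots,L_{d-1}$, a \emph{chain} is a sequence of entries $(u_{a-1},x_a,u_a)\in L_a$ for $1\le a\le d-1$. Put $x_0=u_0$ and $x_d=u_{d-1}$. The tuples $(x_0,\dots,x_d)$ arising from chains form a Latin hypercube, the \emph{composition} of the squares. We call $u_1,\dots,u_{d-2}$ the \emph{intermediate} values of the chain.

\begin{theorem}\label{t:gcd}
Fix $d\ge2$. For all large $n$, the greatest common divisor of the numbers $E(H)$, over Latin hypercubes $H$ of dimension $d$ and order $n$, is $2^{\kappa(n,d)}$.
\end{theorem}

\begin{proof}
Let $\Gamma_0,\dots,\Gamma_d$ be loopless multigraphs on $[n]$, each with $c\ge n-2$ edges and maximum degree at most $3$. Associate a further copy of $\Gamma_0$ with each intermediate value. Applying Theorem~\ref{t:pack} repeatedly to the line graphs, number the edges of each of these multigraphs $1,\dots,c$, so that any two numbers label intersecting edges in at most one multigraph.

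For each $a$ and each $l\in[c]$, place a Latin square of order $2$ on the product of the $l$th edges for $u_{a-1}$, $x_a$ and $u_a$. For fixed $a$ these form a partial Latin square, which Theorem~\ref{t:bartlett} completes to $L_a$. Let $B_l$ be the product of the $l$th edges of $\Gamma_0,\dots,\Gamma_d$. The boxes $B_l$ are disjoint, and the composition $H$ meets each of them in a subhypercube of order $2$. Any of these subhypercubes may be \emph{turned}, that is, replaced by its complement in $B_l$. For a function $f$ of hypercubes, let $\partial f$ be the sum of its values on the $2^c$ resulting hypercubes, with sign given by the parity of the number of turns.

Take commuting variables $z_{j,v}$ with $z_{j,v}^2=0$, and put $z_x=\prod_jz_{j,x_j}$. Then $\prod_{x\in H}(1+z_x)$ counts partial transversals according to the values they use. The two fillings of a box have equally many transversals. So their factors in this product differ by $\pm\prod_j(z_{j,v}-z_{j,v'})$, where $vv'$ is the relevant edge of $\Gamma_j$. Hence
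\begin{equation}\label{e:diff}
\partial\prod_{x\in H}(1+z_x)=\pm\prod_{j=0}^d\ \prod_{vv'\in\Gamma_j}(z_{j,v}-z_{j,v'})\prod_{x\in H^*}(1+z_x),
\end{equation}
where $H^*$ is the set of entries outside the boxes. Let $P_k$ be the path $1,2,\dots,k$, and let $P_k^+$ be $P_k$ with its first edge doubled. The products over their edges are, respectively,
\[
\pm\sum_{v\in[k]}(-1)^v\prod_{u\in[k]\setminus\{v\}}z_{j,u}\qquad\text{and}\qquad\pm2\prod_{u\in[k]}z_{j,u}.
\]
We also need the fact that, in a Latin hypercube of any dimension $d\ge1$ and even order,
\begin{equation}\label{e:alt}
\sum_x(-1)^{x_0+\dots+x_d}\equiv(-n)^d\bmod2^{d+1}.
\end{equation}
To see this, write $(-1)^{x_j}=1-2\epsilon_j$ with $\epsilon_j\in\{0,1\}$ and expand. Each proper subset $J$ of the coordinates contributes $(-1)^{|J|}n^d$, and the full set contributes a multiple of $2^{d+1}$.

We now make four choices of the multigraphs.

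(a) Take every $\Gamma_j=P_n^+$. Then $\partial E=\pm2^{d+1}$, so no odd prime divides every $E(H)$.

(b) Take every $\Gamma_j=P_n$. Then $\partial E=\pm\sum_{x\in H^*}(-1)^{x_0+\dots+x_d}$. For odd $n$ there is an odd number of terms, so $\partial E$ is odd. For $n\equiv0\bmod4$, each of the $n-1$ boxes contributes $\pm2^d$ to \eqref{e:alt}, so $\partial E\equiv2^d\bmod2^{d+1}$.

(c) For $n\equiv2\bmod4$, take $\Gamma_0=P_{n-1}^+$ and every other $\Gamma_j=P_n$. Then $\partial E$ is $\pm2$ times the sum \eqref{e:alt} for the hyperplane $x_0=n$, which has dimension $d-1$. Again $\partial E\equiv2^d\bmod2^{d+1}$.

(d) For even $n$, take every $\Gamma_j=P_{n-1}$. By \eqref{e:diff}, an entry of $H^*$ contributes to $\partial\tau$ only if $x_0,\dots,x_{d-1}<n$. It then contributes one term if $x_d<n$, and $n-1$ terms if $x_d=n$. There are $(n-1)^d-2^d(n-2)$ such entries, so $\partial\tau$ is odd.

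Now let $d$ be odd, with the same multigraphs. Each turn changes $A_H'$ by a rank one array, the product of edge vectors of the paths. The hyperdeterminant is affine along any rank one direction. By multilinearity, $\partial Q(A_H)$ is a sum over the cells of $A_H'$, in which each value is multiplied by $d+1$ determinants. Each determinant is formed from a unit vector and the $n-2$ edge vectors of $P_{n-1}$, and so is $\pm1$. Since $A_H'$ consists of $(n-1)^d$ parallel lines with odd sums, $\partial Q(A_H)$ is odd.

Choices (b) and (c) show that some $E(H)/2^\kappa$ is odd when $\kappa\in\{0,d\}$. Choice (d) and Theorem~\ref{t:cubes} show the same when $\kappa=d-1$.
\end{proof}

\section{Attaining every admissible residue}\label{s:residues}

We now embed a given hypercube in a larger one, so as to multiply its number of transversals by a prescribed residue. At the same time we make that number nonzero modulo a new prime. Counting transversals in orbits is a familiar source of congruences (see \cite{MMW06}), as is the prolongation used in Step 3 of the proof. The height argument is a relative of the Delta lemma (see \cite{Wan11}).

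\begin{lemma}\label{l:extend}
Let $d\ge2$, let $m$ be even, and put $g=m^4$ and $h=g+1$. There is an $r_0$ with the following property. Let $M$ be a Latin hypercube of dimension $d$ and order $r\ge r_0$, let $K\in[m]$, and let $\ell$ be a prime not dividing $m$. Then for all large $n\equiv r\bmod gh$ there is a Latin hypercube $H$ of dimension $d$ and order $n$ with
\[
E(H)\equiv K\,E(M)\bmod m\qquad\text{and}\qquad E(H)\not\equiv0\bmod\ell.
\]
\end{lemma}

\begin{proof}
Let $G=\Z_{m^2}\times\Z_{m^2}$, of order $g$, and let $\theta(x,y)=(y,x+y)$. Both $\theta$ and $\theta-1$ are automorphisms of $G$. Choose $\rho\equiv-r\bmod gh$ with $0\le\rho<gh$. We will compose $d-1$ Latin squares on which $G$ acts, one for each \emph{stage} $a\in[d-1]$.

\medskip\noindent\emph{Step 1: a signed pattern with $K$ transversals.}
An \emph{arrow} is a triple in $\Z_h^3$, together with a sign, a positive integer \emph{level} and a \emph{shift} in $G$. For each stage we construct a list of arrows with distinct levels, in which each element of $\Z_h$ occurs with signed total $\rho$ in each of the three positions.

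Let $f_1,f_2,f_3:\Z_h\to\Z$ vanish except at $-1,-2,-3$, where they take the values $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$, respectively. The \emph{height} of $(i,j,k)$ is $f_1(i)+f_2(j)+f_3(k)$ at odd stages, and $-f_3(i)-f_2(j)-f_1(k)$ at even stages.

We begin with \emph{tight} arrows, which are positive and have height $0$. At stages $a\ge2$ these are $(i,i,i)$ for $i\in\Z_h$. At stage $1$, partition $[3K]$ into $K$ triples, noting that $3K\le h-4$. For each triple $\{i_1,i_2,i_3\}$, put $i_0=i_4=0$ and take a \emph{gadget} consisting of
\[
\text{\emph{off} arrows }(i_v,i_v,i_v)\ \ (v=1,2,3),\qquad
\text{\emph{on} arrows }(i_{v-1},i_v,i_v)\ \ (v=1,2,3,4).
\]
Also take $(i,i,i)$ for each $i\notin\{0,\dots,3K\}$. For $v=1,2,3$, the $v$th on arrow has level one more than the $v$th off arrow, and has shift $\delta_v$, where $\delta_1=(0,0)$, $\delta_2=(1,0)$ and $\delta_3=(0,1)$. All other arrows will have shift $0$.

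Next we correct the totals, using arrows of positive height. Let $(i^*,j^*,k^*)$ be the triple of height $3$ at the given stage. Any triple agreeing with it in two positions has positive height. For each $i\ne i^*$, add suitably signed copies of $(i,j^*,k^*)$ to make the total for $i$ in the first position equal to $\rho$. Treat the other positions likewise. Finally add signed copies of $(i^*,j^*,k^*)$ to correct the total for $i^*$. The totals for $j^*$ and $k^*$ are then correct too, since the three positions have the same grand total.

There is a bound $b$, depending only on $m$, on the length of every list. We take all levels in $[2b]$. At each stage, \emph{mark} exactly $b$ levels in $[2b]$, including those of all positive arrows and none of those of negative arrows. Put $e=ghb-\rho$ and $r_0=(ghb)^{d+1}+1$. Then $e\equiv r\bmod gh$, so we may write
\[
r=gh|F|+e,\qquad n=ghN+r,
\]
where $F$ is a finite set and $N$ is as large as we need.

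\medskip\noindent\emph{Step 2: a frame.}
We construct a Latin square $Z$ on $\Z_N\cup F$ containing:
\begin{itemize}
\item a subsquare on $F$;
\item for each $s\in[2b]$, the entries $(t,t+s,t+2s)$ for $t\in\Z_N$, which we call \emph{level} $s$ of $Z$;
\item a transversal $U$ that avoids the subsquare and these levels.
\end{itemize}
To obtain $U$, start with the entries $(t,t,t)$ for $t\in\Z_N$. For each $f\in F$, replace two entries $(t,t,t)$ and $(t',t',t')$ by $(f,t,t')$, $(t',f,t)$ and $(t,t',f)$. Use disjoint pairs $\{t,t'\}$, each at cyclic distance more than $4b$. All of the prescribed entries form a partial Latin square, which can be completed by Theorem~\ref{t:bartlett}.

\medskip\noindent\emph{Step 3: the squares.}
In each coordinate, our $n$ \emph{points} are the elements $(t,i,x)$ of $(\Z_N\cup F)\times\Z_h\times G$, together with $e$ \emph{extra} points. Points with $t\in\Z_N$ are \emph{moving}, and $G$ acts on them by translating $x$. The other $r$ points are \emph{fixed} by $G$. A \emph{class} is a set $\{(t,i)\}\times G$.

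Fix a stage $a$. Over each entry of $Z$ outside the subsquare, place a Latin square $Y$ on $\Z_h$. We use $Y=\{(i,i+s,i+2s):i,s\in\Z_h\}$, which is Latin since $h$ is odd, except that over the level of an arrow we use a square containing the triple of that arrow. Over each entry of $Y$, place the \emph{block} of all $(x,y,z)\in G^3$ with
\[
z=\begin{cases}
x+\theta(y-x)&\text{if all three classes are moving,}\\
x+y&\text{if the row class or the column class is fixed,}\\
y-x&\text{if the symbol class is fixed.}
\end{cases}
\]
These cases are exhaustive and exclusive, and every block is a $G$-invariant Latin square. The \emph{strand} of an arrow $(i,j,k)$ with level $s$ and shift $\delta$ is the set of entries
\[
\big((t,i,x),\ (t+s,j,x+\delta),\ (t+2s,k,x+\theta\delta)\big),\qquad t\in\Z_N,\ x\in G.
\]
Delete the strands of the negative arrows. Also delete all entries over the marked levels, except for the strands of the positive arrows. In each position, every moving point lies in exactly $ghb-\rho=e$ deleted entries.

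The vacated row-column pairs form an $e$-regular bipartite graph on the moving points, on which $G$ acts semiregularly. K\"onig's theorem, applied to the quotient multigraph, splits it into $e$ perfect matchings that are $G$-invariant. Fill these with the $e$ extra symbols. In the same way, assign the vacated row-symbol pairs to the extra columns, and the vacated column-symbol pairs to the extra rows. Only pairs of fixed points remain, and we cover them with any subsquare of order $r$. This gives a $G$-invariant Latin square $L_a$ of order $n$.

\medskip\noindent\emph{Step 4: a family of hypercubes.}
The composition of $L_1,\dots,L_{d-1}$ is $G$-invariant and has a subhypercube on the fixed points. Replace this subhypercube by a copy of $M$, labelled so that $M$ induces on the extra points exactly $e$ entries, forming a transversal of those points.

To see that such a labelling exists, choose $e$ independent uniformly random entries of $M$. A tuple that takes its coordinates from at least two of them is uniformly distributed, so it lies in $M$ with probability $1/r$. There are at most $e^{d+1}<r$ such tuples, so for some choice none lies in $M$. The chosen entries then differ in every coordinate, and induce no further entries.

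Now consider a chain of $d-1$ entries of $U$. For each $s\in[g]$ there are $h$ chains above it consisting of entries $(i,i+s,i+2s)$ of $Y$. Each of these determines a \emph{box}, namely a product of $d+1$ classes, to which we give \emph{colour} $s$. Our hypercube meets this box in the solutions of an equation $\sum_j\phi_jx_j=0$, where $x_j\in G$ and the $\phi_j$ are automorphisms depending only on the chain in $U$. The boxes are disjoint, none consists entirely of fixed points, and there are $n-e$ of them. In each coordinate, every class is a factor of exactly one box of each colour, and these $g$ boxes arise from the same chain in $U$.

For each box $B$ choose $\beta_B\in G$, and refill $B$ with the solutions of $\sum_j\phi_jx_j=\beta_B$. The result is a $G$-invariant Latin hypercube $H_\beta$ containing $M$.

\medskip\noindent\emph{Step 5: $E(H_\beta)\equiv K\,E(M)\bmod m$ for every $\beta$.}
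Let $O$ be the set of entries of $H_\beta$ whose points are all moving, and let $E(O)$ count the partial transversals in $O$ that cover all moving points. A transversal containing an entry with both fixed and moving points has trivial stabiliser in $G$. Hence $E(H_\beta)\equiv E(M)E(O)\bmod g$.

Let $q$ be the full power of a prime $p$ that divides $m$. Let $G_p$ be the Sylow $p$-subgroup of $G$, and put $\Lambda=qG_p$. This is a characteristic subgroup of order $q^2$, contained in every subgroup of $G_p$ of index at most $q$. So $E(O)$ is congruent modulo $q$ to the number of $\Lambda$-invariant partial transversals that it counts. That number is the (multidimensional) permanent of the array $O/\Lambda$. This array is indexed by orbits of moving points, and counts the entries of $O$ with a given first point and with their other points in given orbits.

We compute $O/\Lambda$ modulo $q$. A block or box on moving points contributes a multiple of $|\Lambda|$ to every cell of the corresponding quotient array. Thus we may take $\beta=0$. Chains with a fixed intermediate point also contribute multiples of $|\Lambda|$, because all points after the first such intermediate point can be translated by any element of $\Lambda$. Finally, the moving part of $L_a$ is a union of blocks, with the positive strands added and the negative strands removed.

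Call the $\Lambda$-orbits of entries in a strand the \emph{lifts} of its arrow. It follows that, modulo $q$, $E(O)$ is the signed count of sets of chains of lifts, one lift from each stage, whose tuples $(x_0,\dots,x_d)$ cover each orbit once in each coordinate. In the sum of the heights along a chain, the intermediate points cancel. Since each $f_j$ has sum zero, the total height of such a set of chains is $0$. So only tight arrows occur, and all signs are positive. At stages $a\ge2$ the lifts of the tight arrows form a transversal. It therefore remains to count the transversals formed by lifts of tight arrows at stage $1$.

The orbits with a given index $i\in\Z_h$ are labelled by $\Gamma=\Z_N\times G/\Lambda$. Orbits with $i\notin\{0,\dots,3K\}$ are covered in a unique way. An orbit with $i\in[3K]$ lies, in each position, in exactly one on lift and one off lift, and exactly one of these must be used. Join these two lifts by an edge.

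We claim that the resulting graph on the lifts of a gadget is connected. Its quotient by $\Gamma$ is connected. Moreover, going from the $v$th off arrow to the $v$th on arrow through a column, and back through a symbol, translates a lift by $(1,(\theta-1)\delta_v)$. These three elements generate $\Gamma$, which proves the claim. So each gadget uses either all of its on lifts and none of its off lifts, or the reverse. The orbits with $i=0$ are covered once precisely when exactly one gadget is on. There are $K$ ways to do this, so $E(O)\equiv K\bmod q$. As $q$ was arbitrary, $E(O)\equiv K\bmod m$.

\medskip\noindent\emph{Step 6: $\ell\nmid E(H_\beta)$ for some $\beta$.}
Work in an algebraically closed field of characteristic $\ell$. Since $\ell\nmid g$, the nontrivial characters of $G$ span the functions on $G$ with sum zero. The $g\times g$ matrix with rows $\mathbf e_1-\mathbf e_2,\ \mathbf e_1-\mathbf e_2,\ \mathbf e_1-\mathbf e_3,\dots,\mathbf e_1-\mathbf e_g$ has zero row sums and permanent $\pm2$, which is nonzero as $\ell$ is odd. By multilinearity there are nontrivial characters $\psi_1,\dots,\psi_g$ with
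\[
\Pi=\per\big[\psi_s(x)\big]_{s\in[g],\,x\in G}\ne0.
\]
Put $\psi_B=\psi_s$ when the box $B$ has colour $s$, and consider
\[
\Sigma=\sum_\beta E(H_\beta)\prod_B\psi_B(\beta_B).
\]
Expand $\Sigma$ over sets $T$ of $n$ tuples that cover every point once. If $T$ misses a box $B$, then its contribution vanishes on summing over $\beta_B$. There are $n-e$ boxes, and they avoid the extra points. So a contributing $T$ has exactly one tuple in each box, and its other $e$ tuples are the unique transversal of $M$ on the extra points.

The tuple $x$ in $B$ determines $\beta_B$ and has weight $\prod_j\psi_B(\phi_jx_j)$. Choosing these tuples amounts to choosing, for each class in each coordinate, a bijection between that class and its $g$ boxes. These boxes have all $g$ colours and share the automorphism $\phi_j$, so each class contributes a factor $\Pi$. Hence $\Sigma$ is a power of $\Pi$, and is nonzero. It follows that some $E(H_\beta)$ is not divisible by $\ell$.
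\end{proof}

We can now prove our main result.

\begin{theorem}\label{t:main}
For all $d\ge2$ and $m\ge1$ there is an $n_0$ such that the following holds for every $n\ge n_0$ and every integer $k$. There is a Latin hypercube of dimension $d$ and order $n$ with $k\bmod m$ transversals if and only if $\gcd(m,2^{\kappa(n,d)})$ divides $k$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{t:cubes}. For sufficiency, call $m$ \emph{good} if, for all large $n$, some $H$ of order $n$ has $E(H)/2^\kappa$ coprime to $m$. This depends only on the primes dividing $m$, and $2$ is good by Theorem~\ref{t:gcd}.

Suppose that $m$ is good and divisible by $2^{d+1}$. With $g,h,r_0$ as in Lemma~\ref{l:extend}, choose one order $r\ge r_0$ in each class modulo $gh$, together with a hypercube $M$ of that order for which $E(M)/2^\kappa$ is coprime to $m$. Note that $\kappa(n,d)=\kappa(r,d)$ when $n\equiv r\bmod gh$.

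Apply Lemma~\ref{l:extend} to these finitely many hypercubes with $K=1$. Since $m/2^\kappa$ has the same prime divisors as $m$, we find that $m\ell$ is good for every prime $\ell\nmid m$. By induction, every $m$ is good.

Finally, it suffices to prove the theorem when $2^{d+1}\mid m$. Apply Lemma~\ref{l:extend} to hypercubes $M$ chosen as above, with each $K\in[m]$. The numbers $K\,E(M)$ run through all multiples of $2^\kappa$ modulo $m$.
\end{proof}

\section{Concluding remarks}

For Latin squares, Theorem~\ref{t:main} confirms for large orders what the computations in \cite{BW20} suggested: a residue occurs unless it is excluded by Balasubramanian's theorem or by the theorem of Best and Wanless. In particular, no congruence to a fixed modulus can show that all Latin squares of large odd order have a transversal.

Some lower bound on $n$ in terms of $m$ is unavoidable, since there are only finitely many hypercubes of each order. The bound supplied by our proof is very large, and we have made no attempt to reduce it. Our hypercubes are also highly symmetric. It remains open whether $E(L)/2^\kappa$ is asymptotically equidistributed modulo $m$ for a uniformly random Latin square $L$.

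\end{document}
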